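# A water balance on a random landscape produces the transition from exponential to power law lake size distributions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Observations suggest that topography controls the power law range of lake sizes, while external forcing controls the departures from it. Existing explanations of the power law either assume a critical state or supply unlimited water. We derive a regime transition from a water balance, on a two-dimensional landscape of independent random elevations where runoff fills depressions, spills and evaporates. Climate enters through one ratio $\lambda$ between 0 and 1, and we prove that there is a threshold $0<\lambda_c<1$. Above it, almost all large depressions are full, and the number of lakes larger than $a$ decays as $a^{-96/91+o(1)}$ without any tuning. Below it, a positive fraction of arbitrarily large depressions fails to fill. In sufficiently dry climates the distribution is exponential, with a characteristic size proportional to $\lambda$. We also obtain an exact response law, which does not require independent elevations: the sensitivity of total lake area to $\lambda$ equals the internally drained fraction of the land. The tail between the exponential regime and the threshold is not determined.

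## 1 Introduction

Estimates of lake abundance, and of the carbon fluxes that scale with it, depend on the lake size distribution. The number of lakes larger than $a$ is commonly described as $a^{-b}$, with global estimates of $b=1.06$ (Downing et al., 2006) and $b=1.14$ (Cael & Seekell, 2016). This law fails for small lakes, for reasons that remain uncertain (Cael et al., 2022). From 11 hydro-climatic zones of China, Hu et al. (2023a) proposed that endogenic force (topography) dominates the power law phase, and that exogenic force drives a transition toward an exponential phase. They noted that their conceptual model makes no quantitative predictions.

Two problems stand in the way of a quantitative theory. The first is why lakes should be critical. Cael and Seekell (2016) obtained $b=96/91$ by identifying lakes with critical percolation clusters. Hu et al. (2023b) related lakes to a percolation transition of the topographic wetness index. Critical ponds arise spontaneously on a random surface with unlimited water, as shown numerically by Knecht et al. (2012) and rigorously, in a bond model, by van den Berg et al. (2007). None of these descriptions includes evaporation, although a large lake can persist only if its catchment supplies what it loses.

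The second problem is how forcing changes the distribution. Fill-spill-merge routing (Barnes et al., 2021) has been combined with evaporation in numerical models (Gauvain et al., 2026). Flow thresholds are known for particles on tilted random surfaces (Narayan & Fisher, 1994), and for runoff and parking on random trees (Jones, 2019; Curien & Hénard, 2022). In the tree models, losses are assigned to a prescribed network. In a landscape, the same elevations determine the network, the losses and the lake sizes.

In this study, we address both problems in one model. To our knowledge, this is the first derivation of both a power law and an exponential lake size distribution from a two-dimensional water balance. The results are analytical, and no new data or simulations are used.

## 2 Study landscape and water balance

### 2.1 Depressions and rivers

The landscape consists of hexagonal cells of unit area, indexed by the triangular lattice. Elevations $z(v)$ are independent with a common continuous distribution. Only their order matters, so we take them uniform on $(0,1)$. A cell is *$p$-open* if $z\le p$, and *$p$-closed* otherwise. Almost surely there is no infinite $\frac12$-open cluster. For $p>\frac12$, the infinite $p$-open cluster contains a circuit around every finite set (Grimmett, 1999; Nolin, 2008).

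Let $D(v)$ be the connected component of $\{u:z(u)\le z(v)\}$ containing $v$. Any two such sets are nested or disjoint. A *depression* is a maximal finite $D(v)$, and represents a potential lake. Its *outlet* is its lowest adjacent cell. Cells in no depression are *upland* cells.

Every finite $D(v)$ lies in a depression. Otherwise there would be an infinite increasing chain of finite sets $D(v_i)$, with $z(v_i)>p$ eventually for some $p>\frac12$. One of these later sets would meet a circuit of the infinite $p$-open cluster, and would then contain that cluster.

The *spill level* $W$ equals the outlet elevation on a depression, and equals $z$ on an upland cell. Thus $z\le W$, $W>\frac12$, and

$$W(v)\le p\iff v\text{ lies in an infinite }p\text{-open cluster}.\tag{1}$$

Depressions and upland cells are the *nodes* of a drainage network. A depression drains to its outlet. An upland cell $v$ drains to its lowest neighbor among those with smaller $W$. Such a neighbor exists in any infinite component of $D(v)\setminus\{v\}$.

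Since $W$ never increases downstream and strictly decreases on leaving an upland cell, every cell starts an infinite chain of distinct nodes, called its *river*. The catchment of every node $x$ is finite: by Eq. (1), it cannot cross a circuit of the infinite $p$-open cluster with $\frac12<p<W(x)$.

### 2.2 Water balance

Dry land yields runoff $R$ per unit area. Open water loses $E-P\ge0$, the excess of evaporation over precipitation. A cell with wet fraction $f$ therefore contributes

$$R(1-f)-(E-P)f=(R+E-P)(\lambda-f),\qquad \lambda=\frac{R}{R+E-P}.\tag{2}$$

In units of $R+E-P$, each cell supplies $\lambda$ and consumes $f$. Let $|x|$ be the number of cells of node $x$. Its capacity $\kappa(x)$ is $|x|$ for a depression and 0 for an upland cell. The steady supply $I$ and outflow $Q$ satisfy

$$I(x)=\lambda|x|+\sum_{y\to x}Q(y),\qquad Q(x)=\max\{I(x)-\kappa(x),0\}.\tag{3}$$

Finite catchments make the solution unique. A depression $\Delta$ has wet area $\min\{I(\Delta),|\Delta|\}$, and is *full* if $I(\Delta)\ge|\Delta|$.

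Inside a depression, water is distributed by fill-spill-merge. Starting with $D=\Delta$, consider a set $D=D(v)$ with total supply $s$.

- If $s>|D|-1$, then $D$ is one lake of area $\min\{s,|D|\}$. Only its top cell $v$ can be partly wet. Any surplus leaves through its lowest adjacent cell.
- Otherwise $v$ is dry. Components of $D\setminus\{v\}$ whose supply exceeds their size spill the excess onto $v$. The cell $v$ passes this water and its own supply to the other components, each through its lowest cell adjacent to $v$. It serves the lowest entry first and fills no component beyond its size. The rule is then applied to each component.

Consequently, dry cells pass water only to lower neighbors, and a lake has outflow only if all its cells are completely wet. The *size* of a lake is its number of cells, which exceeds its area by less than one.

## 3 Methodology

### 3.1 Size distributions and drainage state

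Let $N_\lambda(a)$ and $N_*(a)$ be the numbers per unit area of lakes and of depressions with size at least $a$. Let $F_\lambda(a)$ be the fraction of these depressions that are full. Write $\Delta_0$ for the depression containing the origin, taken as empty if the origin is upland. Then

$$N_*(a)=\mathbb E\big[\,|\Delta_0|^{-1};\ |\Delta_0|\ge a\,\big],$$

and similarly for lakes. We also use

$$g(a)=\mathbb P(|\Delta_0|\ge a),\qquad u_\lambda(a)=\mathbb P(|\Delta_0|\ge a,\ \Delta_0\text{ not full}).$$

The *terminal depression* of a cell is the first depression on its river that is not full. A cell with no terminal depression is *exorheic*. Let $X(\lambda)$ be the probability that the origin is exorheic. It is nondecreasing by Eq. (3), and we define

$$\lambda_c=\inf\{\lambda:X(\lambda)>0\}.\tag{4}$$

### 3.2 Percolation estimates

Distances use the maximum norm in lattice coordinates, and $B_n=\{x:|x|\le n\}$. Constants $c,C>0$ may change between lines, and $\asymp$ means that a ratio is bounded above and below. Let $\pi(n)$ be the probability of a $\frac12$-open path from 0 to distance $n$, with $\pi(0)=1$.

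Choose levels $1=p_0\ge p_1\ge\cdots$, tending to $\frac12$, such that the correlation length at $p_k$ is comparable to $2^k$. We use the following published results.

**(P1)** $\pi(n)=n^{-5/48+o(1)}$. For $1\le m\le n$,
$$c(n/m)^{1/10}\le\pi(m)/\pi(n)\le C(n/m)^{1/9}.$$
This is the one-arm exponent (Lawler et al., 2002) with quasi-multiplicativity (Nolin, 2008).

**(P2)** For $0\le m\le n\le2^k$, a $p_k$-open path joins distance $m$ to distance $n$ with probability at most $C\pi(n)/\pi(m)$. For $2m\le2^k$, the expected number of disjoint $p_k$-open crossings of $B_{2m}\setminus B_m$ is at most $C$ (Kesten, 1987; Nolin, 2008).

**(P3)** A $p_k$-closed circuit surrounds 0 and reaches distance $n$ with probability at most $Ce^{-cn/2^k}$ (Kesten, 1987; van den Berg et al., 2007).

**(P4)** The $\frac12$-open cluster of 0 has at least $n^2\pi(n)$ cells with probability at least $c\pi(n)$ (Kesten, 1986).

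We also use two standard inequalities (Grimmett, 1999). By the Harris inequality, an event favored by low elevations and one favored by high elevations are negatively correlated. By the BK inequality, the probability of disjoint open paths is at most the product of their probabilities.

Eq. (1) and (P1)–(P2), applied in disjoint boxes for the second bound, give

$$\mathbb P(W(0)\le p_k)\le C\pi(2^k),\qquad \mathbb P(W(x)\le p_k,\ W(y)\le p_k)\le C\pi(\min\{|x-y|,2^k\})^2.\tag{5}$$

By (P1), $\sum_{x\in B_m}\pi(|x|)^2\le Cm^2\pi(m)^2$.

### 3.3 Size distribution of depressions

Let $\rho$ be the largest distance from 0 of a cell of $\Delta_0$. Events involving $\rho$ include the requirement that $\Delta_0$ is nonempty. Let $n(a)$ be the least $n$ with $n^2\pi(n)\ge a$. Then $n(a)^2\pi(n(a))\asymp a$ and $n(a)=a^{48/91+o(1)}$.

The next lemma adapts the level decomposition of van den Berg et al. (2007) to cell elevations. It concerns topography only and is not claimed as new.

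**Lemma 1.** *With $n=n(a)$:*

*(a) For $2^k\le m$, $\ \mathbb P(\rho\ge m,\ W(0)>p_k)\le C\pi(m)e^{-cm/2^k}$.*

*(b) For $m\le n$, $\ \mathbb P(|\Delta_0|\ge a,\ \rho<m)\le C(m/n)\pi(n)$.*

*(c) $g(a)\asymp\pi(n)$, and $g(Ka)\le CK^{-1/20}g(a)$ for $K\ge1$.*

*(d) $N_*(a)\asymp g(a)/a=a^{-96/91+o(1)}$.*

*Proof.* (a) Suppose $p_{j+1}<W(0)\le p_j$ with $j<k$. The rim of $\Delta_0$ contains a $p_{j+1}$-closed circuit around 0 that reaches distance $m$. By the Harris inequality, Eq. (5) and (P3), the probability is at most $C\pi(2^j)e^{-cm/2^j}$. Since $\pi(2^j)\le C\pi(m)(m/2^j)^{1/9}$, summing over $j<k$ proves (a).

(b) If $x\in\Delta_0$, then $W(x)=W(0)$. Repeat the decomposition with $2^k\asymp|x|$, using the second bound of Eq. (5) and including the case $W(0)\le p_k$. This gives $\mathbb P(x\in\Delta_0)\le C\pi(|x|)^2$. By Markov's inequality, the probability in (b) is at most $Cm^2\pi(m)^2/a$, and (P1) completes the bound.

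(c) Part (a) and Eq. (5), with $2^k\asymp n$, give $\mathbb P(\rho\ge n)\le C\pi(n)$. With (b), this gives $g(a)\le C\pi(n)$. The $\frac12$-open cluster of 0 lies in $\Delta_0$, so (P4) gives the lower bound. The last assertion follows from $n(Ka)\ge c\sqrt K\,n(a)$ and (P1).

(d) Take a large fixed $K$ in
$$\frac{g(a)-g(Ka)}{Ka}\le N_*(a)\le\frac{g(a)}a,$$
and note that $g(a)/a\asymp n^{-2}$. ∎

## 4 Results and discussion

### 4.1 Regimes of the lake size distribution

**Theorem 1.** *The threshold in Eq. (4) satisfies $0<\lambda_c<1$, and the following hold.*

*(a) Power law regime. For every $\lambda_c<\lambda\le1$, as $a\to\infty$,*

$$F_\lambda(a)\to1,\qquad \frac{N_\lambda(a)}{N_*(a)}\to1,\qquad N_\lambda(a)=a^{-96/91+o(1)}.\tag{6}$$

*(b) Loss of topographic control. For every $0<\lambda<\lambda_c$,*

$$\limsup_{a\to\infty}F_\lambda(a)<1.\tag{7}$$

*(c) Exponential regime. There are constants $0<\lambda_0\le\lambda_c$ and $c,C>0$ such that, for all $0<\lambda\le\lambda_0$ and $a\ge2$,*

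$$e^{-Ca/\lambda}\le N_\lambda(a)\le e^{-ca/\lambda}.\tag{8}$$

Parts (a) and (b) show that two thresholds coincide. The climate at which rivers first carry water indefinitely is also the climate at which almost all large potential lakes become actual lakes. The proof occupies Section 4.2.

### 4.2 Mechanism of the transition

#### 4.2.1 Exact filling and response laws

Let $\phi(\lambda)=\mathbb E f(0)$ be the fraction of the land covered by water. Let $\phi_*$ be the fraction occupied by depressions.

**Theorem 2.** *Consider any stationary landscape with distinct elevations, in which every finite $D(v)$ lies in a depression and all catchments are finite.*

*(a) A depression $\Delta$ is full exactly when*

$$\lambda\ \ge\ \min_U\frac{\kappa(U)}{|U|}.\tag{9}$$

*Here $U$ ranges over the subtrees of its catchment rooted at $\Delta$, and $|U|$ and $\kappa(U)$ are sums over nodes.*

*(b) The lake cover is*

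$$\phi(\lambda)=\int_0^\lambda[1-X(t)]\,dt.\tag{10}$$

*Hence $\phi$ is concave, $\phi(\lambda)=\lambda$ exactly when $\lambda\le\lambda_c$, and $\lambda_c\le\phi_*$.*

*(c) Let $\mathcal A$ be a family of depressions selected from the elevations by a translation-invariant rule. Suppose it contains every depression downstream of any of its members. For $\lambda<\lambda_c$,*

$$\mathbb P(\Delta_0\in\mathcal A,\ \Delta_0\text{ not full})\ge\Big(1-\frac{\lambda}{\lambda_c}\Big)\mathbb P(\Delta_0\in\mathcal A).\tag{11}$$

*Proof.* Induction in Eq. (3), the usual runoff recursion on a tree, gives
$$I(x)-\kappa(x)=\max_U[\lambda|U|-\kappa(U)].$$
This proves (a).

The same induction shows that $I(x)$ is continuous and piecewise linear in $\lambda$. Its right derivative counts the cells whose river reaches $x$ with all earlier depressions full. The wet area of $\Delta$ is therefore $\int_0^\lambda T_\Delta(t)\,dt$, where $T_\Delta(t)$ counts the cells whose terminal depression at climate $t$ is $\Delta$.

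Let each cell distribute one unit of mass evenly over its terminal depression. By stationarity, the expected mass sent equals the expected mass received (the mass-transport principle; Lyons & Peres, 2016). Thus, for any invariantly selected family $\mathcal A$,

$$G(\lambda):=\mathbb E[f(0);\Delta_0\in\mathcal A]=\int_0^\lambda\mathbb P(\text{the terminal depression of 0 at climate }t\text{ is in }\mathcal A)\,dt.\tag{12}$$

Taking all depressions gives Eq. (10). The rest of (b) follows because $X$ is nondecreasing and $\phi\le\phi_*$.

For $t<\lambda_c$, the terminal depression exists almost surely, and it can only move downstream as $t$ increases. Under the hypothesis of (c), the integrand in Eq. (12) is therefore nondecreasing on $(0,\lambda_c)$. So $G$ is convex there, and
$$G(\lambda)\le(\lambda/\lambda_c)\,G(\lambda_c)\le(\lambda/\lambda_c)\,\mathbb P(\Delta_0\in\mathcal A).$$
Since $f=1$ throughout a full depression, Eq. (11) follows. ∎

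On the independent landscape, $D(0)$ is infinite with positive probability. Hence $\lambda_c\le\phi_*<1$.

#### 4.2.2 Power law regime

The mechanism is specific to a plane. Suppose a depression contains a circuit around an exorheic cell. The river of that cell must cross the circuit, so the depression lies on the river and is full. We show that almost every large depression encloses such a cell.

*Proof of Theorem 1(a).* Let $\beta(r)$ be the probability that $B_r$ contains no exorheic cell. Since $X(\lambda)>0$, ergodicity gives $\beta(r)\to0$.

Set $n=n(a)$. Choose powers of two with $2r<\ell=2^k<m<n$. If $|\Delta_0|\ge a$ and $\Delta_0$ is not full, one of four cases occurs.

1. *$\rho<m$.* By Lemma 1(b), the probability is at most $C(m/n)\pi(n)$.

2. *$\rho\ge m$ and $W(0)>p_k$.* By Lemma 1(a), it is at most $C\pi(m)e^{-cm/\ell}$.

3. *$W(0)\le p_k$, and no $\frac12$-open circuit in $B_\ell\setminus B_{2r}$ surrounds $B_{2r}$.* The second condition requires a $\frac12$-closed crossing of this annulus. Open and closed cells are symmetric at $\frac12$. The Harris inequality, Eq. (5) and (P1)–(P2) give the bound $C\pi(\ell)(r/\ell)^{1/10}$.

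4. *$\rho\ge m$, $W(0)\le p_k$, and such a circuit exists.* The circuit meets $\Delta_0$, and lies in it because $W(0)>\frac12$. Since $\Delta_0$ is not full, $B_{2r}$ contains no exorheic cell.

To bound case 4, average over its translates centered in $B_r$. Each of them implies that $B_r$ contains no exorheic cell. Let $M$ count the cells of $B_r$ with $W\le p_k$. Eq. (5) gives $\mathbb EM^2\le Cr^4\pi(r)^2$. By the Cauchy–Schwarz inequality, case 4 has probability at most

$$|B_r|^{-1}\,\mathbb E[M;\ B_r\text{ has no exorheic cell}]\le C\pi(r)\sqrt{\beta(r)}.$$

Adding the four cases and using (P1),

$$\frac{u_\lambda(a)}{\pi(n)}\le C\left[\frac mn+\Big(\frac nm\Big)^{1/9}e^{-cm/\ell}+\Big(\frac n\ell\Big)^{1/9}\Big(\frac r\ell\Big)^{1/10}+\Big(\frac nr\Big)^{1/9}\sqrt{\beta(r)}\right].\tag{13}$$

Fix $m/n$ small, then $\ell/m$, then $r/\ell$, each to within a factor of two. This makes the first three terms arbitrarily small. The fourth then vanishes as $a\to\infty$. Hence $u_\lambda(a)=o(g(a))$.

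Each full depression is exactly one lake. The remaining depressions of size at least $a$ have number density at most $u_\lambda(a)/a$. The same bound holds for the lakes of size at least $a$ inside them. Therefore

$$|N_\lambda(a)-N_*(a)|\le\frac{u_\lambda(a)}a,\qquad[1-F_\lambda(a)]N_*(a)\le\frac{u_\lambda(a)}a.$$

Lemma 1(d) now gives Eq. (6). ∎

#### 4.2.3 Loss of topographic control

Below the threshold, Eq. (11) forces unused capacity at or downstream of large depressions. Small depressions along the rivers turn out to be too scarce to provide it.

*Proof of Theorem 1(b).* Set $n=n(a/\varepsilon)$, with $\varepsilon$ chosen below. Choose powers of two with $4\le r$ and $4r\le\ell=2^k\le n/2$. Call a depression a *source* if its diameter is at least $n$ and its spill level is at most $p_k$. Let $\mathcal A$ consist of the sources and all depressions downstream of them.

We have $\mathbb P(\rho\ge n)\ge\pi(n)$. By Lemma 1(a), we can fix $\ell/n$ so small that $\mathbb P(\Delta_0\in\mathcal A)\ge\pi(n)/2$. We next bound the contribution of two kinds of small members of $\mathcal A$.

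*Members with $\rho\le r$.* Such a $\Delta_0$ is not a source, so it lies on a river coming from one. The part of that river from the source to $\Delta_0$ and the part beyond $\Delta_0$ are disjoint. Both are $p_k$-open, adjacent to $\Delta_0$, and reach distance $\ell$.

Suppose $h/2\le\rho<h$ for a power of two $h\le2r$. There are then two disjoint $p_k$-open crossings from distance $h$ to distance $\ell$. There is also a $p_k$-open path from 0 to distance $h/2$, which depends on different cells. By the BK inequality and (P1)–(P2), the probability is at most

$$C\pi(h)\,[\pi(\ell)/\pi(h)]^2\le C\pi(\ell)(h/\ell)^{1/10}.$$

The same bound with $h=1$ covers $\rho=0$. Summing over $h$ gives $C\pi(\ell)(r/\ell)^{1/10}$.

*Members with $\rho>r$ and fewer than $a$ cells.* Average over the translates of this event centered in $B_{r/4}$. Each depression involved crosses $B_{r/2}\setminus B_{r/4}$, and distinct depressions give disjoint $p_k$-open crossings. By (P2), their expected number is at most $C$. Each has fewer than $a$ cells, so the probability is at most
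$$Ca/r^2\le C\varepsilon(n/r)^2\pi(n).$$

Subtracting both contributions from Eq. (11) gives

$$\frac{u_\lambda(a)}{\pi(n)}\ge\frac12\Big(1-\frac\lambda{\lambda_c}\Big)-C\Big(\frac n\ell\Big)^{1/9}\Big(\frac r\ell\Big)^{1/10}-C\varepsilon\Big(\frac nr\Big)^2.\tag{14}$$

Fix $r/\ell$ small and then $\varepsilon$ small, so that the right side is bounded below by a positive constant. For fixed $\varepsilon$, (P1) and Lemma 1(c) give $\pi(n)\asymp g(a)$. Thus $u_\lambda(a)\ge\delta g(a)$ for all large $a$, with $\delta=\delta(\lambda)>0$.

Finally, choose a fixed $K$ with $g(Ka)\le\delta g(a)/2$. Then

$$[1-F_\lambda(a)]N_*(a)\ge\frac{u_\lambda(a)-g(Ka)}{Ka}\ge\frac{\delta}{2K}N_*(a),$$

which proves Eq. (7). ∎

#### 4.2.4 Exponential regime

In a dry climate, a large lake needs a much larger catchment with very few pits. We bound the probability of such a catchment from both sides.

*Upper bound in Theorem 1(c).* Suppose the origin lies in a lake of size at least $a\ge2$. Let $U$ consist of that lake and all dry cells and lakes whose water flows into it. This set is finite and connected, and receives no water from outside.

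At most one of its $w$ wet cells is partly wet, so $w-1\le\lambda|U|$. Hence

$$a\le w\le2\lambda|U|.\tag{15}$$

Moreover, every cell of $U$ is joined to a wet cell of $U$ by a strictly descending path, possibly of length zero.

Tile the lattice with $q\times q$ blocks. Call a block *bad* if a descending path of $q$ steps starts in it. This has probability at most
$$\eta_q=q^2\,6^q/(q+1)!,$$
and depends only on the surrounding $3\times3$ array of blocks.

Suppose $U$ meets $J$ blocks. For each of them that is not bad, the surrounding array contains a wet cell of $U$. By Eq. (15), the number of these blocks is at most
$$9w\le18\lambda q^2J.$$
If $\lambda\le\lambda_0:=1/(36q^2)$, at least $J/2$ blocks are therefore bad. At least $J/18$ of them have the same block coordinates modulo 3, and badness of such blocks is independent.

There are at most $A^J$ connected sets of $J$ blocks containing the origin's block, for an absolute constant $A$. Each has $2^J$ subsets. Fix $q$ so large that $2A\,\eta_q^{1/18}\le e^{-1}$. Eq. (15) gives $J\ge a/(2\lambda q^2)$, and summing over $J$ yields

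$$\mathbb P(0\text{ lies in a lake of size}\ge a)\le2e^{-a/(2\lambda q^2)}.\tag{16}$$

Dividing by $a\ge2$ gives the upper bound in Eq. (8).

*Lower bound in Theorem 1(c).* Take $S=\{0,\dots,m-1\}^2$, where $m=2^j$ and $a/\lambda\le m^2<4a/\lambda$. Let $\nu(x)$ be the exponent of 2 in $x$, with $\nu(0)=j$. Form a spanning tree of $S$ rooted at the origin. The parent of $(x,y)\ne(0,0)$ is $(x,y-1)$ if $\nu(x)\ge\nu(y)$, and $(x-1,y)$ otherwise.

The rank $i=\max\{\nu(x),\nu(y)\}$ never decreases toward the root, and a path takes at most $3\cdot2^i$ steps at rank $i$. The subtree of a cell $v$ of rank $i$ therefore has size $H(v)\le C4^i$. There are at most $2m^22^{-i}$ cells of rank $i$, so
$$\sum_{v\in S}\ln H(v)\le Cm^2.$$
By the hook formula for trees (Knuth, 1973), elevations increase away from the root with probability $\prod_vH(v)^{-1}\ge e^{-Cm^2}$.

Require also that $z<\frac12$ on $S$ and $z>\frac12$ on its rim. The joint probability is still at least $e^{-Cm^2}$. Now $S$ is a closed basin with a single pit at the origin, and its supply is at least $\lambda m^2\ge a$. By Section 2.2, either $S$ is submerged or all this water collects in one lake. In both cases the origin lies in a lake of size at least $a$.

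This event has probability at least $e^{-Ca/\lambda}$. By Eq. (16), lakes larger than $Ka$ account for at most half of that amount when the constant $K$ is large. Hence $N_\lambda(a)\ge e^{-Ca/\lambda}/(2Ka)$, which gives Eq. (8) after increasing $C$.

Eqs. (6) and (8) cannot hold for the same $\lambda$, so $\lambda_c\ge\lambda_0>0$. This completes the proof of Theorem 1. ∎

### 4.3 Implications and limitations

Theorem 1 gives a precise form to the division between endogenic and exogenic control proposed by Hu et al. (2023a). Above $\lambda_c$, topography fixes both the exponent and the asymptotic amplitude of the tail. Below $\lambda_0$, climate sets the decay scale. The exponent $96/91\approx1.055$ is the one used by Cael and Seekell (2016), but here it follows from the water balance over a whole interval of climates in which lakes lose water to evaporation.

The model also has a counterpart of the fitted lower limit $x_{min}$. For a tolerance $\epsilon$, take the smallest size beyond which $F_\lambda\ge1-\epsilon$. This size is finite above $\lambda_c$ and never decreases as the climate dries. Below $\lambda_c$, it is infinite for small enough $\epsilon$.

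Theorem 2 allows correlated topography. Eq. (9) predicts the climate at which each depression fills, with no fitted parameter. The bound $\lambda_c\le\phi_*$ shows that the threshold is low wherever depressions occupy little of the land. Eq. (10) shows that drying makes total lake area more sensitive to $\lambda$, but that this sensitivity never exceeds one. The transition therefore involves no jump in total lake area. These statements concern steady states and do not determine recovery times.

Three limitations remain.

- The tail for $\lambda_0<\lambda\le\lambda_c$ is not determined, and we do not derive a stretched-exponential phase. Eq. (8) describes dry climates and is not a derivation of the shoulders fitted in humid zones.
- Theorem 1 assumes independent elevations, whereas real terrain is correlated and eroded. It does not explain the regional exponents of 0.46–1.47 reported by Hu et al. (2023a). It does show that, in this model, changes of water supply above $\lambda_c$ cannot change the limiting exponent.
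- Climate is spatially uniform, and groundwater exchange and human modification are omitted.

## 5 Conclusions

We derived a regime transition of the lake size distribution from runoff, spill and evaporation on a two-dimensional random landscape. The main findings are as follows.

(1) There is a threshold $0<\lambda_c<1$. Above it, the lake and depression size distributions have asymptotically equal tails, with exponent $96/91$.

(2) For every climate below the threshold, a positive fraction of large depressions fails to fill.

(3) In sufficiently dry climates, $-\ln N_\lambda(a)\asymp a/\lambda$.

(4) On stationary landscapes with finite depressions and catchments, the sensitivity of total lake area to $\lambda$ equals the internally drained fraction of the land.
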